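\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem*{mthm}{Main Theorem}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\D}{\mathcal{D}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\case}[2]{\par\bigskip\noindent\emph{Case} (#1): #2\par\nopagebreak\smallskip}

\begin{document}

\title[Flag-transitive Steiner $3$-designs]
{A Short Proof of the Classification of\\ Flag-Transitive Steiner $3$-Designs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of M.~Huber's classification of the
$3$-$(v,k,1)$ designs with a flag-transitive group of automorphisms.
It uses the list of finite $2$-transitive groups and the standard
description of their one- and two-point stabilizers. Everything else
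is elementary. No earlier classification of designs, no list of
subgroups of a simple group, and no theorem on primitive prime
divisors or Diophantine equations is needed.
\end{abstract}

\maketitle

\section{Introduction}

A \emph{Steiner $3$-design}, or \emph{$3$-$(v,k,1)$ design}, is a pair
$\D=(X,\B)$ consisting of a set $X$ of $v$ \emph{points} and a set $\B$
of $k$-subsets of $X$, the \emph{blocks}, such that any three distinct
points lie in exactly one block. It is \emph{non-trivial} if $3<k<v$.
A \emph{flag} is a pair $(x,B)$ with $x\in B\in\B$, and a subgroup of
$\Aut(\D)$ is \emph{flag-transitive} if it has a single orbit on flags.
Deleting a point $x$ from the blocks through $x$ gives the
\emph{derived design} at $x$.

The flag-transitive Steiner $3$-designs were determined by
Huber~\cite{Hu05} (see also the monograph~\cite{Hu09}). A
flag-transitive group is $2$-transitive on points, and his proof goes
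through the list of $2$-transitive groups. It draws on three earlier
classifications: of flag-transitive Steiner quadruple
systems~\cite{Hu01}, of Steiner $3$-designs with a $3$-transitive
group~\cite{Ka85}, and of $2$-homogeneous linear spaces~\cite{DDST}.
It also uses the lists of subgroups of the Suzuki groups, the Ree
groups and $PSL(2,q)$, results of Zsigmondy and Hering on primitive
prime divisors, and the solution of the equation $x^2-17=2^n$. More
recently, Lan, Liu and Yin~\cite{LLY} treated the Suzuki and Ree groups
assuming only block-transitivity, and shortened the Ree case
considerably. We know of no other proof of the whole theorem.

Our proof keeps the list of $2$-transitive groups but uses none of the
other results just named. Two lemmas replace them. Lemma~\ref{orbit}
provides a common divisor of the orbit lengths of a two-point
stabilizer; among other things, it excludes all affine groups of odd
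degree at once. Lemma~\ref{regular} concerns a regular normal subgroup
of a point stabilizer. It applies equally to $A\Gamma L(1,2^d)$,
$PSL(2,q)$ and the unitary, Suzuki and Ree groups, which occupy most
of~\cite{Hu05}.

Write $P\Sigma L(2,q)$ for the group generated by $PSL(2,q)$ and the
field automorphisms. The theorem reads as follows.

\begin{mthm}[Huber]
Let $\D$ be a non-trivial Steiner $3$-design. A group $G\le\Aut(\D)$ is
flag-transitive precisely when, for a suitable labelling of the points,
one of the following holds.
\begin{enumerate}
\item[(1)] $\D$ is the $3$-$(2^d,4,1)$ design of points and planes of
$AG(d,2)$, and
\begin{enumerate}
\item[(i)] $d\ge3$ and $G=AGL(d,2)$, or
\item[(ii)] $d=3$ and $G=AGL(1,8)$ or $A\Gamma L(1,8)$, or
\item[(iii)] $d=4$ and $G=2^4\rtimes A_7$, or
\item[(iv)] $d=5$ and $G=A\Gamma L(1,32)$.
\end{enumerate}

\smallskip
\item[(2)] $\D$ is the $3$-$(q^e+1,q+1,1)$ design on
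$GF(q^e)\cup\{\infty\}$ formed by the $PGL(2,q^e)$-images of
$GF(q)\cup\{\infty\}$, where $q\ge3$ is a prime power and $e\ge2$, and
$PSL(2,q^e)\le G\le P\Gamma L(2,q^e)$. If $q$ is odd and $e$ is even,
then $G\not\le P\Sigma L(2,q^e)$; otherwise the blocks already form one
orbit of $PSL(2,q^e)$. Each derived design is isomorphic to the design
of points and lines of $AG(e,q)$.

\smallskip
\item[(3)] $\D$ is the $3$-$(q+1,4,1)$ design on $GF(q)\cup\{\infty\}$
formed by the $PSL(2,q)$-images of $\{\infty,0,1,\varepsilon\}$, where
$q\equiv7\pmod{12}$ is a prime power and $\varepsilon$ is a primitive
sixth root of unity, and $PSL(2,q)\le G\le P\Sigma L(2,q)$. Each derived
design is isomorphic to the Netto triple system $N(q)$.

\smallskip
\item[(4)] $\D$ is the Witt $3$-$(22,6,1)$ design, and
$M_{22}\trianglelefteq G$.
\end{enumerate}
\end{mthm}

Here $N(q)$ consists of the images of $\{0,1,\varepsilon\}$ under the
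permutations $\xi\mapsto a^2\xi+c$ of $GF(q)$. The condition on $G$
in~(2) for $q$ odd and $e$ even is not spelled out in~\cite{Hu05}, but
it is necessary; see Remark~\ref{proviso}.

\section{Notation and Preliminary Results}\label{prelim}

Except when we verify the examples, $\D=(X,\B)$ is a non-trivial
Steiner $3$-design and $G\le\Aut(\D)$ is flag-transitive. Subscripts
denote stabilizers, blocks being stabilized setwise. We write
$B(x,y,z)$ for the block through three distinct points. We use
constantly that two blocks with three common points are equal. There
are $b$ blocks in all, $r$ through each point, and
\[\lambda=\frac{v-2}{k-2}>1\]
through each pair of points.

As in~\cite{Hu05}, the first step is a special case of Block's
lemma~\cite{Bl}.

\begin{prop}\label{two}
$G$ is $2$-transitive on $X$.
\end{prop}

\begin{proof}
Let $Y$ be an orbit of $G_x$ on $X\setminus\{x\}$. All blocks through
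$x$ meet $Y$ in the same number $c$ of points. Counting $Y$ along the
blocks through $x$ and a second point $y$ gives $|Y|=\lambda(c-1)+1$ if
$y\in Y$, and $|Y|=\lambda c$ if $y\notin Y$. Since $\lambda>1$, these
cannot both occur. So $Y=X\setminus\{x\}$.
\end{proof}

The finite $2$-transitive groups are known, by the classification of
the finite simple groups; see \cite[Sect.~7.7]{DM}, \cite{Ka85} and
\cite[Appendix~1]{Li}. We need the following form of the result.

\medskip
\noindent\textbf{(A) Affine type.} $X$ is a vector space of order $p^d$,
$p$ prime, and $G=T\rtimes G_0$, where $T$ is the translation group and
$G_0\le GL(d,p)$. If $p=2$, one of the following holds:
\begin{enumerate}
\item $G\le A\Gamma L(1,v)$;
\item $SL(n,q)\le G_0\le\Gamma L(n,q)$, with $v=q^n$ and $n\ge3$;
\item $v=q^n$ with $n$ even, and $G_0\le\Gamma L(n,q)$ preserves
orthogonality with respect to a non-degenerate alternating form;
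\item $v=16$, and $G_0\cong A_6$ or $A_7$.
\end{enumerate}
Item (3) covers the groups $G_0$ with a normal subgroup $Sp(n,q)$,
including $SL(2,q)$, or $G_2(q)'\le Sp(6,q)$. We need no list for odd
$p$.

\medskip
\noindent\textbf{(B) Almost simple type.} $N\le G\le\Aut(N)$ for a
non-abelian simple group $N$, which is one of the following, in its
usual action:
\begin{enumerate}
\item $A_v$;
\item $PSL(2,q)$, with $v=q+1$ and $G\le P\Gamma L(2,q)$;
\item $PSL(n,q)$, with $n\ge3$, $v=(q^n-1)/(q-1)$ and
$G\le P\Gamma L(n,q)$;
\item $Sz(q)$, with $v=q^2+1$ and $q=2^{2a+1}>2$;
\item $PSU(3,q)$ with $q>2$, or $Ree(q)$ with $q=3^{2a+1}>3$, where
$v=q^3+1$;
\item $Sp(2d,2)$, with $d\ge3$ and $v=2^{d-1}(2^d\pm1)$;
\item $M_{22}$, with $v=22$;
\item a further group of degree $11$, $12$, $15$, $23$ or $24$;
\item $PSL(2,8)$, $HS$ or $Co_3$, with $v=28$, $176$ or $276$
respectively.
\end{enumerate}
In (2), (4) and (5) we have $N_x=Q\rtimes N_{xy}$, where $N_{xy}$ is
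cyclic and $Q$ is a normal Sylow subgroup of $N_x$ acting regularly on
$X\setminus\{x\}$, with $|Z(Q)|=q$. In particular
$Q\trianglelefteq G_x$. If $q$ is odd in (5), then $N_{xy}$ has even
order and its involution fixes exactly $q+1$ points. For these facts
see \cite[Sect.~7.7]{DM}, \cite[Ch.~II, \S10]{Hup} and
\cite[Ch.~XI, \S\S3, 13]{HB}.

\medskip
The next lemma is classical. Part (b) is Fisher's inequality for the
derived design, and (c) is Hughes' condition for extending a projective
plane~\cite{Hug}.

\begin{lem}\label{count}
\leavevmode
\begin{enumerate}
\item[(a)] $r(k-1)(k-2)=(v-1)(v-2)$ and $bk=vr$.
\item[(b)] $\lambda\ge k-1$. Hence $v-2\ge(k-1)(k-2)$, $r\ge v-1$ and
$v\ge2k\ge8$.
\item[(c)] If $r=v-1$, then $v\in\{8,22,112\}$.
\item[(d)] If $4\mid v$, then $r$ is odd and $k\not\equiv2\pmod4$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (a) is double counting. For (b), take a flag $(x,B)$ and a point
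$y\notin B$; the $k-1$ blocks $B(x,y,z)$ with $z\in B\setminus\{x\}$
are distinct. In (c) we have $v=(k-1)(k-2)+2\equiv4\pmod k$ and
$k\mid v(v-1)$. So $k\mid12$, that is, $k\in\{4,6,12\}$. In (d) we have
$r(k-1)(k-2)\equiv2\pmod4$, and $(k-1)(k-2)$ is even.
\end{proof}

Throughout the paper we put
\[m=\gcd(r,v-2).\]
This is one of the Fang--Li parameters of the derived design. The
following lemma is the familiar condition on the subdegrees of a
line-transitive group (cf.~\cite{DNP}), applied to that design.

\begin{lem}\label{orbit}
If $\Delta\subseteq X\setminus\{x,y\}$ is invariant under $G_{xy}$,
where $x\neq y$, then $m$ divides $|\Delta|$. Moreover, $m$ is odd if
$4\mid v$, and $m>1$ unless $v\in\{8,22,112\}$.
\end{lem}

\begin{proof}
There are $(v-1)|\Delta|$ ordered pairs $(y^g,z^g)$ with $g\in G_x$ and
$z\in\Delta$. Each lies in exactly one block through $x$, and each such
block contains equally many of them. So $r$ divides $(v-1)|\Delta|$.
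As $m$ is prime to $v-1$, it divides $|\Delta|$.

If $4\mid v$, then $r$ is odd, and so is $m$. If $m=1$, then
$r\mid v-1$ by Lemma~\ref{count}(a), and parts (b) and (c) of that
lemma apply.
\end{proof}

We also record an observation that is used repeatedly in~\cite{Hu05}.

\begin{lem}\label{large}
Let $x,y,z$ be distinct points of a set $L\subseteq X$ with
$|L|\le v/2$. If $X\setminus L$ is contained in an orbit of $G_{xyz}$,
then $B(x,y,z)\subseteq L$.
\end{lem}

\begin{proof}
The block is invariant under $G_{xyz}$. If it met $X\setminus L$, we
would have $k\ge v/2+3$, contrary to Lemma~\ref{count}(b).
\end{proof}

Our main tool is modelled on the passage from a translation plane to a
partition of its translation group. A central element takes the place
of commutativity.

\begin{lem}\label{regular}
Let $Q\trianglelefteq G_x$ be regular on $X\setminus\{x\}$, with
$Z(Q)\ne1$. Then one of the following holds.
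\begin{enumerate}
\item[(I)] $Q_B=1$ for every block $B$ through $x$. In this case $|Q|$
is odd and $v-1$ divides $r$.
\item[(II)] $Q_B$ is regular on $B\setminus\{x\}$ for every block $B$
through $x$. In this case $Q$ is not cyclic and $|Z(Q)|^2>|Q|$.
\end{enumerate}
\end{lem}

\begin{proof}
The groups $Q_B$ with $x\in B$ are conjugate in $G_x$. If they are
trivial, then $|Q|=v-1$ divides $r$. Also $|Q|$ is then odd, because an
involution $u\in Q$ would fix $B(x,y,y^u)$ for any $y\ne x$.

Suppose they are non-trivial. Choose a point $y\ne x$ and
$1\ne\zeta\in Z(Q)$, put $B=B(x,y,y^\zeta)$, and choose
$1\ne u\in Q_B$. The three distinct points $x$, $y^\zeta$ and
$y^{\zeta u}=y^{u\zeta}$ lie in both $B$ and $B^\zeta$. Hence
$\zeta\in Q_B$. Now let $g\in Q$ be any element with $y^g\in B$. The
three distinct points $x$, $y^g$ and $y^{g\zeta}=y^{\zeta g}$ lie in
both $B$ and $B^g$. Hence $g\in Q_B$. Thus $Q_B$ is regular on
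$B\setminus\{x\}$ and meets $Z(Q)$ non-trivially. By conjugacy, the
same is true for every block through $x$.

The $\lambda$ blocks through $x$ and $y$ therefore give $\lambda$
subgroups of $Q$ of order $k-1$. Any two of them meet trivially, since
their intersection fixes $y$. So $Q$ is not cyclic, and
$|Z(Q)|>\lambda$. Finally, $|Q|=\lambda(k-2)+1<\lambda^2$ by
Lemma~\ref{count}(b).
\end{proof}

\section{The Cases of Affine Type}

In this section $G$ is of type (A). We first settle the characteristic.

\begin{lem}\label{affine}
We have $p=2$, and either $k$ is odd or all blocks are affine subspaces
of $AG(d,2)$. In particular, if $k=4$, then the blocks are the planes
of $AG(d,2)$.
\end{lem}

\begin{proof}
If $p$ is odd and $y\ne0$, then $G_{0y}$ fixes the third point $-y$.
Lemma~\ref{orbit} gives $m=1$ and $v\in\{8,22,112\}$, although $v$ is
odd. So $v=2^d$, and $d\ge3$.

Suppose $k$ is even. By Lemma~\ref{count}(d), $4\mid k$ and $r$ is odd.
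The orbits of $T$ on blocks have a common length $v/|T_B|$, which
divides $b=vr/k$. So $k$ divides $r|T_B|$, and $|T_B|\ge4$. Identify $T$
with $X$. For $x,y\in B$, the blocks $B$ and $B+(y-x)$ both contain
$y+T_B$, so they are equal and $y-x\in T_B$. Hence $B=x+T_B$. The last
assertion follows because any three points lie in a unique plane.
\end{proof}

By Lemma~\ref{orbit}, $m$ is now odd, and $m>1$ unless $d=3$.

\case{1}{$G\le A\Gamma L(1,v)$, $v=2^d$.}
If $d=3$, then $k=4$ by Lemma~\ref{count}(b). Since $7$ divides
$|G_0|$, we obtain part (1)(ii) of the Main Theorem.

Let $d>3$, and let $s$ be any prime divisor of $d$. The group $G_{01}$
consists of field automorphisms, so its orbits on
$GF(2^s)\setminus\{0,1\}$ have length $1$ or $s$. Lemma~\ref{orbit}
forces $m=s$. Thus $m$ is an odd prime and $d$ is a power of $m$.

As $m\mid v-2$, the numbers $d$ and $v-1$ are coprime. But $v-1$ divides
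$|G_0|$, and the index of $G_0\cap GL(1,v)$ in $G_0$ divides $d$. Hence
$G_0$ contains the cyclic group $Q=GL(1,v)$, and alternative (I) of
Lemma~\ref{regular} holds. The integer $r/(v-1)$ divides $v-2$, so it
equals $m$. Therefore
\begin{equation}\label{eq}
r=m(v-1),\qquad v-2=m(k-1)(k-2).
\end{equation}
In particular $v\equiv2m+2\pmod k$. If $k$ is even, then $k\mid v$ by
Lemma~\ref{affine}, so $k\mid 2m+2$. If $k$ is odd, then $k\mid vr$
gives $k\mid m(v-1)$, so $k\mid m(2m+1)$. In either case
\[2^m\le 2^d<mk^2\le m^3(2m+1)^2 .\]
It follows that $m\le23$, and that $d=m$ or $(d,m)=(9,3)$.
By~\eqref{eq}, the number $M=1+4(2^d-2)/m$ equals $(2k-3)^2$. Its
values are
\[
\begin{array}{c|cccccccc}
d&5&7&9&11&13&17&19&23\\ \hline
M&25&73&681&745&2521&30841&110377&1458889\\
\lfloor\sqrt M\rfloor&5&8&26&27&50&175&332&1207
\end{array}
\]
and only the first is a square. So $d=5$ and $k=4$. As $r=155$ divides
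$|G_0|$, we have $G=A\Gamma L(1,32)$, which is part (1)(iv).

\case{2}{$SL(n,q)\le G_0\le\Gamma L(n,q)$, $n\ge3$.}
Let $L$ be a $GF(q)$-subspace, of dimension $1$ if $q>2$ and of
dimension $2$ if $q=2$. Its pointwise stabilizer in $SL(n,q)$ is
transitive on $X\setminus L$, so $L$ contains a block by
Lemma~\ref{large}. If $q>2$, every block then lies in a line of
$AG(n,q)$, and three non-collinear points lie in no block. So $q=2$,
$k=4$ and $G=AGL(d,2)$, which is part (1)(i).

\case{3}{$G_0$ preserves symplectic orthogonality, $v=q^n$, $n$ even.}
For $y\ne0$, the set $X\setminus y^\perp$ is $G_{0y}$-invariant and has
size $q^{n-1}(q-1)$. By Lemma~\ref{orbit}, the odd number $m$ divides
$q-1$. It also divides $q^n-2$, so $m=1$. Thus $v=8$, which is
impossible since $v$ is a square.

\case{4}{$G_0\cong A_6$ or $A_7$, $v=16$.}
Here $k-2\mid14$ and $(k-1)(k-2)\le14$, so $k=4$. Then $r=35$ divides
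$|G_0|$. Hence $G_0\cong A_7$, which is part (1)(iii).

\bigskip
Conversely, all groups in part (1) are flag-transitive. This is clear
for the $3$-transitive group $AGL(d,2)$. For $d=3,4,5$ there are
$r=7,35,155$ planes through $0$ respectively, and $r$ divides $|G_0|$
for each listed group. The stabilizer in $GL(d,2)$ of such a plane has
order $2^{2(d-2)}\cdot6\cdot|GL(d-2,2)|$, which is prime to $r$. So
$G_0$ is transitive on these planes, as required.

\section{The Cases of Almost Simple Type}

Now $G$ is of type (B), and $N$ and $Q$ are as in
Section~\ref{prelim}.

\case{1}{$N=A_v$.}
Lemma~\ref{large} with $|L|=3$ gives $k=3$, a contradiction.

\case{2}{$N=PSL(2,q)$, $v=q+1$.}
Write $X=F\cup\{\infty\}$ with $F=GF(q)$, and put $B=B(\infty,0,1)$. We
apply Lemma~\ref{regular} with $x=\infty$, so that $Q$ is the group of
translations of $F$. Its two alternatives give the two families in the
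theorem.

\medskip
\emph{Alternative} (I). Here $q$ is odd. The group $H=N_{\infty B}$
embeds in $N_\infty/Q$, so it is cyclic, and
\[|H|\ge\frac{|N_\infty|}{r}=\frac{(k-1)(k-2)}2 .\]
A generator has the form $\xi\mapsto a\xi+c$ with $a\ne1$. Thus $H$
fixes one point of $F$ and is semiregular on the others, whence
$|H|\le k-1$. The two bounds give $k=4$ and $|H|=3$, so $3\mid q-1$.

By conjugacy in $G_\infty$, every block through $\infty$ has a
stabilizer of order $3$ in $N_\infty$. An involution in $N_\infty$
would fix such a block, so $|N_\infty|=q(q-1)/2$ is odd. Hence
$q\equiv7\pmod{12}$. It follows that $q=p^f$ with $f$ odd and $p$ a
prime congruent to $7$ modulo $12$.

Write $B=\{\infty,0,1,\varepsilon\}$, and consider the maps
\[g\colon\xi\mapsto\frac1{1-\xi},\qquad \tau\colon\xi\mapsto1-\xi .\]
Both preserve $\{\infty,0,1\}$. Since $g\in N$, it fixes $B$ and hence
$\varepsilon$. So $\varepsilon^2-\varepsilon+1=0$, and $\varepsilon$ is
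a primitive sixth root of unity. Since $-1$ is a non-square,
$PGL(2,q)=\langle\tau\rangle N$. So $N$ is transitive on $3$-subsets,
and $\B=B^N$. Further, $\tau$ moves $\varepsilon$ to
$\varepsilon^{-1}\neq\varepsilon$, so $\tau\notin G$. As
$P\Gamma L(2,q)/N\cong C_2\times C_f$ with $f$ odd, this forces
$G\le P\Sigma L(2,q)$. We have arrived at part (3) of the Main Theorem.

Conversely, let $q\equiv7\pmod{12}$, let $\varepsilon$ be a primitive
sixth root of unity, and put $B=\{\infty,0,1,\varepsilon\}$. The
elements $g$ and $\xi\mapsto\varepsilon^2\xi+1$ of $N$ induce the
cycles $(\infty\;0\;1)$ and $(0\;1\;\varepsilon)$ on $B$, and these
generate $A_4$. Hence $|B^N|\le|N|/12=\frac14\binom v3$. As $N$ is
transitive on $3$-subsets, each of them lies in a member of $B^N$, and
by this bound in only one. So $B^N$ is a Steiner $3$-design on which
$N$ is flag-transitive. It admits $P\Sigma L(2,q)$ because
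$\varepsilon\in GF(p)$. Its blocks through $\infty$ are the images of
$B$ under $N_\infty$, so the derived design is $N(q)$.

\medskip
\emph{Alternative} (II). Now $B=L\cup\{\infty\}$, where $L$ is an
additive subgroup of $F$ containing $1$. We show that $L$ is a
subfield, by a variant of the usual argument for inverse-closed
additive subgroups (cf.~\cite{Ma}).

The set $K=\{c\in F: cL\subseteq L\}$ is a subfield of $F$, and $L$ is
a $K$-space containing $K$. For $0\ne a\in L$, the element
$\sigma_a\colon\xi\mapsto-a^2/\xi$ of $N$ sends $\infty,0,a$ to
$0,\infty,-a$, and so fixes $B$. Applying $\sigma_1$ and then
$\sigma_a$ gives $\xi\mapsto a^2\xi$. Hence $a^2\in K$. Squaring is at
most two-to-one, so $|L|\le2|K|-1<|K|^2$, and $L=K$. Thus
\[B=GF(q_0)\cup\{\infty\},\qquad q=q_0^e,\quad q_0\ge3,\quad e\ge2 .\]

Consider any set $B$ of this form. The groups $PGL(2,q)$ and
$PGL(2,q_0)$ are sharply $3$-transitive on $X$ and $B$ respectively. So
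the second is the stabilizer of $B$ in the first, and the
$PGL(2,q)$-images of $B$ form a Steiner $3$-design. Its derived design
at $\infty$ consists of the sets $a\,GF(q_0)+c$ with $a\ne0$, which are
the lines of $AG(e,q_0)$. The design admits $\Gamma=P\Gamma L(2,q)$,
with $\Gamma_B=PGL(2,q_0)\rtimes\Aut(F)$. In our situation it therefore
contains $\B=B^G$, and so equals $\D$.

It remains to decide which groups $G$ with $N\le G\le\Gamma$ are
flag-transitive on this design. Since $N_B\ge PSL(2,q_0)$ is transitive
on $B$, the condition is $\Gamma_BG=\Gamma$. If $q$ is even, then
$\Gamma_BN=\Gamma$. The same holds if $q$ and $e$ are odd, because a
non-square of $GF(q_0)$ remains a non-square in $F$. If $q$ is odd and
$e$ is even, all elements of $GF(q_0)$ are squares in $F$. Then
$\Gamma_BN=P\Sigma L(2,q)$ has index $2$ in $\Gamma$, and the condition
becomes $G\not\le P\Sigma L(2,q)$. This gives part (2) of the Main
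Theorem in both directions, with $q_0$ in place of $q$.

\begin{rem}\label{proviso}
For example, $PSL(2,9)$ has two orbits on the blocks of the
$3$-$(10,4,1)$ design. On the other hand, $PSL(2,125)$ is
flag-transitive on the $3$-$(126,6,1)$ design without being transitive
on $3$-subsets. So Case~(2) cannot be reduced to $3$-homogeneous
groups.
\end{rem}

\case{3}{$N=PSL(n,q)$, $n\ge3$.}
The pointwise stabilizer in $N$ of a projective line is transitive on
the points off that line. By Lemma~\ref{large} some block, and hence
every block, lies in a line. Then three non-collinear points lie in no
block, a contradiction.

\case{4}{$N=Sz(q)$, $v=q^2+1$.}
Here $|Q|=q^2=|Z(Q)|^2$ is even, so neither alternative of
Lemma~\ref{regular} can hold.

\case{5}{$N=PSU(3,q)$ or $Ree(q)$, $v=q^3+1$.}
Since $|Z(Q)|^2<|Q|$, alternative (I) of Lemma~\ref{regular} holds, and
$q$ is odd. The Sylow $2$-subgroups of $N_x$ are cyclic, so its
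involutions are conjugate. Each fixes $q$ of the $q^3$ points other
than $x$, and each of these points is fixed by exactly one of them.
Hence $N_x$ has $q^2$ involutions.

Let $t$ be one of them. It fixes the block through $x$ and any two of
its other fixed points. For every block $B$ through $x$, the group
$N_{xB}$ embeds in the cyclic group $N_x/Q$, and so has at most one
involution. Now $G_x$ normalizes $N_x$ and is transitive on the blocks
through $x$. Therefore each of these blocks is fixed by exactly one
involution of $N_x$, and contains at least two fixed points of that
involution besides $x$. If $t$ fixes $n$ blocks through $x$, it follows
that
\[r=q^2n,\qquad n\le\binom q2 .\]
These $n$ blocks cover $X$: they cover the fixed points of $t$, and a
point $y$ moved by $t$ lies in $B(x,y,y^t)$. So $n(k-1)\ge q^3$, and
\[q^3(q^3-1)=r(k-1)(k-2)\ge q^5(k-2).\]
Thus $k-1\le q$. But then $q^3\le n(k-1)\le q\binom q2$, which is
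absurd.

\case{6}{$N=Sp(2d,2)$, $d\ge3$, $v=2^{d-1}(2^d\pm1)$.}
Here $G=N$, and $G_x=O^\pm(2d,2)$ acts on $X\setminus\{x\}$ as on the
non-zero singular vectors of its natural module
(see~\cite[Sect.~7.7]{DM}). Let $y$ be such a vector. There are
$2^{2d-1}$ vectors $w$ not orthogonal to $y$, and exactly one of each
pair $w,w+y$ is singular. So $G_{xy}$ has an invariant set of size
$2^{2d-2}$ in $X\setminus\{x,y\}$. Since $4\mid v$, Lemma~\ref{orbit}
gives $m=1$ and $v\in\{8,22,112\}$. But $v$ is $28$, $36$ or at least
$120$.

\case{7}{$N=M_{22}$, $v=22$.}
The group $N$ is $3$-transitive and preserves a Witt design on $X$. The
derived design at $x$ is $PG(2,4)$, on which $N_x$ acts as $PSL(3,4)$.
So $N_{xyz}$ has two orbits on the remaining points: the other $3$
points of the Witt block $L$ through $x,y,z$, and the $16$ points
outside $L$. As $k>3$, Lemma~\ref{large} gives $B(x,y,z)=L$. This is
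part (4) of the Main Theorem. Conversely, the groups in (4) are
$3$-transitive, and hence flag-transitive.

\case{8}{$v\in\{11,12,15,23,24\}$.}
The conditions $k-2\mid v-2$ and $(k-1)(k-2)\le v-2$ leave only
$(v,k)=(12,4)$, $(23,5)$ and $(24,4)$. These give $r=110/6$, $462/12$
and $506/6$, none of which is an integer.

\case{9}{$N=PSL(2,8)$, $HS$ or $Co_3$.}
The prime $s=13$, $29$ or $137$ respectively divides $v-2$ but not
$|\Aut(N)|$ (see~\cite{Atlas}). Since $s(s-1)>v-2\ge(k-1)(k-2)$, we have
$s>k-1$. So $s\mid r$ by Lemma~\ref{count}(a). This is impossible,
because $r$ divides $|G|$.

\bigskip
The list is now exhausted, and the Main Theorem is proved.

\end{document}
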